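# The $L^p$ range of the Bergman projection on pseudoconvex Reinhardt domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach to every bounded pseudoconvex Reinhardt domain in $\mathbb C^n$ a geometric invariant $\kappa\in\{1,2,\dots,\infty\}$. In $\mathbb C^2$, the Bergman projection is bounded on $L^p$, $p\neq2$, if and only if $|1-2/p|<1/\kappa$. The same holds in every dimension if $\kappa\ge3$, or if the domain is defined by finitely many monomial inequalities. In all remaining cases the projection is bounded for $3/2\le p\le3$, and this is the largest range valid in all dimensions. As an application we construct a smoothly bounded pseudoconvex domain whose Bergman projection is bounded only on $L^2$.

## 1. Introduction

For a domain $\Omega\subset\mathbb C^n$ with Bergman projection $P_\Omega$, let $I(\Omega)$ be the set of $p\in(1,\infty)$ such that $\|P_\Omega f\|_p\le C\|f\|_p$ on $L^2\cap L^p$. It is an interval containing $2$ and invariant under $p\mapsto p'$. Put
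$$J_m=\Big\{p:\ \Big|1-\frac2p\Big|<\frac1m\Big\}=\Big(\frac{2m}{m+1},\frac{2m}{m-1}\Big)\quad(m=1,2,\dots),\qquad J_\infty=\{2\}.$$

### Known results

The problem of determining $I(\Omega)$ motivated the computation of the Bergman kernels of monomial polyhedra in [CCGGW]. For Reinhardt domains outside the classical theory of finite type, it has been solved for particular families.

* The Hartogs triangle has $I=J_2$ [CZ]. The domain $\{|z_1|^\gamma<|z_2|<1\}$ has $I=J_{a+b}$ if $\gamma=a/b$ in lowest terms, and $I=\{2\}$ if $\gamma$ is irrational [EM].
* Bender, Chakrabarti, Edholm and Mainkar [BCEM] treated domains in $\mathbb C^n$ defined by exactly $n$ monomial inequalities with rational exponents. They proved $I=J_\kappa$, where $\kappa$ is an arithmetic complexity. Their proof represents the domain as a quotient of a product of discs and punctured discs.
* Huo [Hu] treated further families using kernel formulas. Zeytuncu [Z1] found non-smooth complete pseudoconvex Reinhardt domains with $I=\{2\}$.

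The analogous problem for radial weights on the disc was recently settled by Li and Wang [LW].

Zeytuncu's survey [Z2] asks whether a smoothly bounded pseudoconvex domain can have $I=\{2\}$ (Problem 2), and whether complete Reinhardt domains have $I=(1,\infty)$ (Problem 5). The smooth examples with $I=\{2\}$ known to me are either not pseudoconvex [Bar] or unbounded [KMPS].

### New results

Let $\Omega\subset\mathbb C^n$ be any bounded pseudoconvex Reinhardt domain. Its logarithmic image
$$D=\{x\in\mathbb R^n:(e^{x_1},\dots,e^{x_n})\in\Omega\}$$
is convex. Define
$$R=\{u:D+u\subset D\},\qquad \Gamma=\{\xi:\ \xi\cdot u<0\text{ for all }u\in R\setminus\{0\}\}.$$
The recession cone $R$ lies in $(-\infty,0]^n$. For $\xi\in\Gamma$ put
$$h(\xi)=\sup_{x\in D}\xi\cdot x,\qquad \ell_\xi(x)=h(\xi)-\xi\cdot x,\qquad C_\xi=\{x\in D:\ell_\xi(x)<1\}.$$
With $\mathbf 1=(1,\dots,1)$, let
$$W=\sup_{k\in\Gamma\cap\mathbb Z^n}\ \sup_{x,y\in C_k}\mathbf 1\cdot(x-y).$$
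Thus $W$ measures the oscillation of $\log|z_1\cdots z_n|$ on the sets where a monomial $|z^k|$ is within a factor $e$ of its supremum.

**Definition.** Suppose that $W<\infty$ and that $R$ is a rational polyhedral cone. Then $\kappa(\Omega)$ is the maximum of $|u|_1=\sum|u_i|$ over the primitive integer generators $u$ of the extreme rays of $R$, with $\kappa=1$ if $R=\{0\}$. In all other cases $\kappa(\Omega)=\infty$.

**Theorem A.** *Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex Reinhardt domain and $\kappa=\kappa(\Omega)$. Then*
$$J_\kappa\cap[3/2,3]\ \subset\ I(\Omega)\ \subset\ J_\kappa .$$
*Moreover $I(\Omega)=J_\kappa$ if $n\le2$, or if $3\le\kappa\le\infty$, or if $D$ is a polyhedron.*

No boundary regularity is assumed. The restrictions in Theorem A cannot be dropped.

**Theorem B.** *For each $n\ge3$ there is a bounded convex Reinhardt domain $\Omega_n\subset\mathbb C^n$ with $\kappa=1$ and $I(\Omega_n)\subset\big(\frac{3n-2}{2n},\frac{3n-2}{n-2}\big)$. There is also a bounded pseudoconvex Reinhardt domain with $\kappa=2$ and $I\ne J_2$.*

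Hence $[3/2,3]$ is the optimal dimension-free interval. The cases left undecided are those with $n\ge3$, $\kappa\le2$, $D$ not a polyhedron, and $p\in J_\kappa\setminus[3/2,3]$. By Theorem B, the answer there is not a function of $\kappa$.

**Corollary C.**

1. *There is a bounded complete pseudoconvex Reinhardt domain in $\mathbb C^2$ with $C^\infty$ boundary and $I=\{2\}$.*
2. *A bounded complete pseudoconvex Reinhardt domain in $\mathbb C^2$ has either $I=\{2\}$ or $I=(1,\infty)$.*
3. *Every bounded convex Reinhardt domain in $\mathbb C^n$ has $I\supset[3/2,3]$, and $I=(1,\infty)$ if $n=2$.*
4. *Suppose $\Omega$ is bounded and defined by any finite number of inequalities $\prod_i|z_i|^{b_{ji}}<c_j$ with real exponents. If the cone $R=\{u:\sum_ib_{ji}u_i\le0\ \forall j\}$ is rational, then $W<\infty$ and $I=J_\kappa$, with $\kappa$ read off from $R$. Otherwise $I=\{2\}$.*

Part 1 answers Problem 2 of [Z2]. It also answers Problem 5 negatively, even for smooth pseudoconvex domains. Part 4 contains the results of [CZ], [EM] and [BCEM] quoted above.

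Call a pair $(D,p)$ with $1<p<\infty$ **admissible** if $3/2\le p\le3$, or $n=2$, or $D$ is a polyhedron.

**Theorem D.** *Let $D\subset\mathbb R^n$ be open and convex, containing no line, and let $(D,p)$ be admissible.*

1. *The Bergman projection of the tube $T_D=D+i\mathbb R^n$ is bounded on $L^p$.*
2. *If $D$ is the logarithmic image of a bounded pseudoconvex Reinhardt domain $\Omega$, then the monomial basis projection of [CE] is a bounded projection of $L^p(\Omega)$ onto $A^p(\Omega)$, whatever the value of $\kappa$.*

For tubes over cones, the previous results known to me require a homogeneous cone [BB, BBPR, BBGR, NT]. Part 2 was proved for monomial polyhedra by Chakrabarti and Edholm [CE].

### Method

We use no kernel formula. We decompose frequency space using the geometry of the caps $C_\xi$, and reduce $L^p$ boundedness to an $L^{p-1}$ estimate for the overlap of caps.

Frequency decomposition combined with interpolated orthogonality was used for symmetric cones in [BBPR, BBGR]. Here convexity replaces the group action. The partition of unity is Hörmander's construction for slowly varying metrics [Hö, §1.4]. Lemma 3 is a form of Bampouras's Hilbert inequality for convex sets [Bam, §3]. The integrality argument in §5 goes back to Thurston [T].

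## 2. Caps

In §§2–4, $D$ is any nonempty open convex set containing no line, and $R,\Gamma,h,\ell_\xi,C_\xi$ are defined as above. Implicit constants may depend on $n$, on fixed numerical parameters, and, in the polyhedral case, on the number of facets.

For $\xi\in\Gamma$, the sets $\{x\in\overline D:\xi\cdot x\ge c\}$ contain no ray, so they are compact. Choose $x_\xi\in\overline D$ with $\ell_\xi(x_\xi)=0$. By convexity,
$$C_\xi\subset C_{\xi/t}=\{x\in D:\ell_\xi(x)<t\}\subset x_\xi+t(C_\xi-x_\xi)\qquad(t\ge1).\tag{1}$$
Define
$$v(\xi)=|C_\xi|,\qquad \|\eta\|_\xi=\sup_{x,y\in C_\xi}\eta\cdot(x-y),\qquad \rho_\xi=1+\ell_\xi,$$
and $B(\xi,r)=\{\zeta:\|\zeta-\xi\|_\xi<r\}$. Each $\|\cdot\|_\xi$ is a norm, and $\|\xi\|_\xi\le1$.

**Lemma 1.** *Let $\xi\in\Gamma$.*

(a) *$|\eta\cdot(x-x_\xi)|\le\|\eta\|_\xi\,\rho_\xi(x)$ for $x\in D$.*

(b) *For $t\ge1$, $\|\eta\|_\xi\le t\|\eta\|_{t\xi}$ and $v(t\xi)\le v(\xi)\le t^nv(t\xi)$.*

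(c) *For fixed $\varepsilon,r>0$, $\int_De^{-\varepsilon\ell_\xi}\asymp v(\xi)$ and $|B(\xi,r)|\asymp v(\xi)^{-1}$.*

(d) *If $\|\zeta-\xi\|_\xi\le\frac12$, then $\zeta\in\Gamma$ and*
$$\tfrac12\rho_\xi\le\rho_\zeta\le2\rho_\xi\ \text{ on }\overline D,\qquad \tfrac13\|\cdot\|_\xi\le\|\cdot\|_\zeta\le3\|\cdot\|_\xi,\qquad v(\zeta)\asymp v(\xi).$$

*Proof.* Parts (a) and (b) follow from (1). So does the first half of (c), by summing over the layers $\{N-1\le\ell_\xi<N\}$. By John's theorem, $C_\xi$ lies between an ellipsoid and its $n$-fold dilate, which gives the second half of (c).

For (d), let
$$\phi(x)=\zeta\cdot(x_\xi-x)=\ell_\xi(x)-(\zeta-\xi)\cdot(x-x_\xi).$$
By (a), $\frac12\rho_\xi\le1+\phi\le\frac32\rho_\xi$. Hence $\phi$ has bounded sublevel sets in $D$, so $\zeta\in\Gamma$. Also $-\frac12\le\inf_D\phi\le0$. Since $\rho_\zeta=1+\phi-\inf_D\phi$, the first comparison follows. It gives $C_\zeta\subset C_{\xi/3}$ and $C_\xi\subset C_{\zeta/3}$, and (1) gives the rest. ∎

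Put $L(\xi)=\int_De^{\xi\cdot x}dx$. By (c), $L<\infty$ on $\Gamma$. If $\xi\notin\Gamma$, then $e^{\xi\cdot x}$ is bounded below on a half-infinite cylinder in $D$. Therefore
$$L(\xi)<\infty\iff\xi\in\Gamma.\tag{2}$$

## 3. The overlap of caps

**Proposition 2.** *Fix $\varepsilon>0$ and $0<r\le\frac12$. Let $\xi_j\in\Gamma$ be points such that the balls $B(\xi_j,r)$ are disjoint. Write $v_j=v(\xi_j)$ and $w_j=e^{-\varepsilon\ell_{\xi_j}}$. Then, for $1\le t\le2$ and all $c_j\ge0$,*
$$\int_D\Big(\sum_jc_jw_j\Big)^t\,dx\lesssim\sum_jc_j^tv_j.\tag{3}$$
*If $n=2$ or $D$ is a polyhedron, (3) holds for all $1\le t<\infty$.*

We need two lemmas.

**Lemma 3.** *For $F\in L^2(D)$,*
$$\int_\Gamma\Big|\int_DF(x)e^{-\ell_\xi(x)}dx\Big|^2d\xi\le(2\pi)^n\|F\|_2^2.$$

*Proof.* By density and Fatou's lemma we may take $F\in C_c^\infty(D)$. For a unit vector $\omega\in\Gamma$ let
$$\Phi(\lambda)=\lambda^{(n-1)/2}\int_DF(x)e^{-\lambda\ell_\omega(x)}dx,\qquad\operatorname{Re}\lambda\ge0.$$
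Since $\ell_\omega\ge0$ on $D$, integration by parts shows that $\Phi$ decays rapidly. So $\Phi$ belongs to the Hardy space $H^2$ of the right half-plane. The Fejér–Riesz inequality gives
$$\int_0^\infty|\Phi(\lambda)|^2d\lambda\le\frac12\int_{\mathbb R}|\Phi(i\lambda)|^2d\lambda=\frac12\int_{\mathbb R}\Big|\int F(x)e^{i\lambda\omega\cdot x}dx\Big|^2|\lambda|^{n-1}d\lambda.$$
Integrate over $\omega$, use $\lambda\ell_\omega=\ell_{\lambda\omega}$ for $\lambda>0$, and apply Plancherel's theorem. ∎

For $x\in D$ let $K_x=(D-x)^\circ=\{\xi:\xi\cdot(y-x)\le1\ \forall y\in D\}$. This is a compact convex set containing $0$.

**Lemma 4.** *Suppose $n=2$ or $D$ is a polyhedron. For $0<\gamma<1$ and $\varepsilon>0$,*
$$\int_\Gamma e^{-\varepsilon\ell_\xi(x)}v(\xi)^{1-\gamma}d\xi\lesssim|K_x|^\gamma\qquad(x\in D).$$

*Proof.* Translate so that $x=0$. Then $\ell_\xi(0)=h(\xi)$ and $K:=K_0=\{h\le1\}$.

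*Polyhedra.* Write $D=\{y:\zeta_i\cdot y<1,\ 1\le i\le N\}$, so that $\zeta_i\in K$. Each $\xi\in\Gamma$ is a nonnegative combination $\sum_{i\in S}a_i\zeta_i$ of vectors satisfying $\zeta_i\cdot x_\xi=1$. By Carathéodory's theorem these vectors can be taken linearly independent. Outside a null set of $\xi$, we have $|S|=n$ and all $a_i>0$. Then
$$h(\xi)=\sum_{i\in S}a_i,\qquad\ell_\xi(y)=\sum_{i\in S}a_i(1-\zeta_i\cdot y).$$
Each term of the last sum is positive on $D$. Hence $v(\xi)\le(d_S\prod a_i)^{-1}$, where $d_S=|\det(\zeta_i)_{i\in S}|\le n!\,|K|$. The integral is therefore at most
$$\sum_Sd_S^{\gamma}\int_{(0,\infty)^n}e^{-\varepsilon\sum a_i}\prod a_i^{\gamma-1}\,da\lesssim|K|^\gamma.$$

*The plane.* It suffices to integrate over $\Gamma\cap H$, where $H$ is an open half-plane with $0\in\partial H$. Write $\xi=\lambda\omega$ with $\lambda>0$ and $h(\omega)=1$. The ray through $\omega$ divides $K\cap H$ into two parts, of areas $u$ and $U-u$, where $U=|K\cap H|$. Both areas are positive because $\Gamma$ is open. Polar coordinates give $d\xi=2\lambda\,d\lambda\,du$. We claim that
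$$v(\omega)\le\frac4{\min(u,U-u)}.\tag{4}$$

After an area-preserving linear change of $\xi$, and the dual change of $D$, we may assume $H=\{\xi_2>0\}$ and $\omega=(0,1)$. Let $K_\pm=K\cap H\cap\{\pm\xi_1>0\}$ and $d_\pm=\sup_{K_\pm}|\xi_1|$. By symmetry assume $d:=d_-\le d_+$. Then $K$ contains points $\zeta_\pm=(\pm d,c_\pm)$ with $c_\pm\ge0$.

If $y\in C_\omega$, then $0<y_2<1$, and so $\pm d\,y_1\le\zeta_\pm\cdot y\le1$. Thus $v(\omega)\le2/d$.

If $(-b,c)\in K_-$, then $0<b\le d$. So the segment from this point to $\zeta_+$ crosses the vertical axis at height at least $c/2$. That height is at most $1$, since $h(\omega)=1$. Thus $c\le2$ and $|K_-|\le2d$. This proves (4).

By Lemma 1(b), $v(\lambda\omega)\le\max(1,\lambda^{-2})v(\omega)$. The integral over $\Gamma\cap H$ is therefore at most a constant times
$$\int_0^\infty e^{-\varepsilon\lambda}\max(1,\lambda^{-2})^{1-\gamma}\lambda\,d\lambda\int_0^U\min(u,U-u)^{\gamma-1}du\lesssim U^\gamma\le|K|^\gamma.\qquad∎$$

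*Proof of Proposition 2.* By Lemma 1, for $\xi\in B(\xi_j,r)$ we have
$$w_j\lesssim e^{-\ell_{\varepsilon\xi/2}},\qquad v(\xi)\asymp v_j\asymp|B(\xi_j,r)|^{-1}.\tag{5}$$
For $F\ge0$, (5) and Lemma 3 give
$$\sum_jv_j^{-1}\Big(\int_DFw_j\Big)^2\lesssim\int_\Gamma\Big(\int_DFe^{-\ell_{\varepsilon\xi/2}}\Big)^2d\xi\lesssim\|F\|_2^2 .$$
This is the dual form of (3) for $t=2$. The case $t=1$ is Lemma 1(c), and interpolation gives $1\le t\le2$.

Now let $n=2$ or let $D$ be a polyhedron, and let $t>1$. Choose $\gamma\in(0,1)$ with $\beta:=\gamma(t-1)<1/n$. By (5) and Lemma 4,
$$\sum_jv_j^{-\gamma}w_j(x)\lesssim|K_x|^\gamma .$$
Hölder's inequality then gives
$$\Big(\sum_jc_jw_j(x)\Big)^t\lesssim|K_x|^\beta\sum_jc_j^tv_j^\beta w_j(x).\tag{6}$$

Every bounded open convex set $U\subset D$ satisfies
$$\int_U|K_x|^\beta dx\le\int_U|(U-x)^\circ|^\beta dx\lesssim|U|^{1-\beta}.$$
Indeed, the last inequality is affine invariant, so we may put $U$ in John position. Then $|(U-x)^\circ|\lesssim\operatorname{dist}(x,\partial U)^{-n}$ and $|\{x\in U:\operatorname{dist}(x,\partial U)<d\}|\lesssim d$. This suffices because $n\beta<1$.

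Apply this bound to $U=C_{\xi_j/N}$, $N=1,2,\dots$, and sum over layers using (1). We obtain $\int_D|K_x|^\beta w_j\,dx\lesssim v_j^{1-\beta}$. Integrating (6) proves (3). ∎

## 4. A multiplier theorem

Let $\mathbb G$ be $\mathbb T^n$ or $\mathbb R^n$, with dual group $\widehat{\mathbb G}=\mathbb Z^n$ or $\mathbb R^n$. Normalize measures so that Plancherel's identity holds. Fix $\tau,\sigma\in\mathbb R^n$ and $\nu>0$. We label frequencies by $\xi\in\tau+\widehat{\mathbb G}$, writing $\hat u(\xi)=\int_{\mathbb G}u(\theta)e^{-i(\xi-\tau)\cdot\theta}d\theta$.

Let $\Lambda=\Gamma\cap(\tau+\widehat{\mathbb G})$ and define
$$m(\xi;x,y)=\frac{e^{(\xi-\sigma)\cdot x+(\nu\xi+\sigma)\cdot y}}{L((1+\nu)\xi)},$$
$$\mathcal B(f,g)=\int_\Lambda\int_D\int_Dm(\xi;x,y)\,\hat f(y,\xi)\,\overline{\hat g(x,\xi)}\,dx\,dy\,d\xi .$$
Here $f,g$ are *test functions* on $D\times\mathbb G$. These are finite sums of products $F(x)u(\theta)$, where $F\in C_c(D)$ and $u$ is a trigonometric polynomial (on $\mathbb T^n$) or has $\hat u\in C_c^\infty$ (on $\mathbb R^n$). The integral converges absolutely, since $L$ is bounded below on bounded sets.

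**Proposition 5.** *Let $(D,p)$ be admissible. Suppose there is $\delta\in(0,1]$ such that, for all $\xi\in\Lambda$, all $x\in D$, and both choices $\zeta=\xi-\sigma$ and $\zeta=\nu\xi+\sigma$,*
$$\zeta\cdot(x-x_\xi)\le\delta^{-1}-\delta\,\ell_\xi(x).\tag{7}$$
*Then $|\mathcal B(f,g)|\lesssim\|f\|_{L^p(D\times\mathbb G)}\|g\|_{L^{p'}(D\times\mathbb G)}$.*

*Proof.* **Step 1: a partition of unity.** Let $r=\delta/(2+2\nu)<\frac12$. Choose a maximal family of points $\xi_j\in\Lambda$ such that the balls $B(\xi_j,r/40)$ are disjoint. It is countable. Write $\|\cdot\|_j,\ell_j,\rho_j,v_j,x_j$ for the objects attached to $\xi_j$, and put $B_j=B(\xi_j,r)$.

If $\xi\in\Lambda$, then $B(\xi,r/40)$ meets some $B(\xi_j,r/40)$. Lemma 1(d) gives $\|\cdot\|_j\le9\|\cdot\|_\xi$, so $\xi\in B(\xi_j,r/4)$. Thus the balls $B(\xi_j,r/4)$ cover $\Lambda$.

The $B_j$ have bounded overlap. Indeed, fix $\zeta$ and consider the $j$ with $\zeta\in B_j$. The $\|\cdot\|_\zeta$-balls of radius $r/120$ about these $\xi_j$ are disjoint, and their centres lie in $B(\zeta,3r)$. Comparing volumes bounds their number.

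Say that $\phi\in C_c^\infty(B_j)$ has *size $M$* if $\phi$ and its derivatives of order at most $n+1$, taken along vectors of $\|\cdot\|_j$-norm at most $1$, are $\lesssim M$. In John coordinates for $\|\cdot\|_j$, integration by parts gives $\|\check\phi\|_{L^1(\mathbb R^n)}\lesssim M$. This norm is unchanged by affine changes of the frequency variable. Hence $\phi$ is a Fourier multiplier of norm $\lesssim M$ on $L^q(\mathbb G)$ for $1\le q\le\infty$; on $\mathbb T^n$ one periodizes the kernel.

By mollifying indicators of balls in John coordinates, choose $\phi_j,\tilde\phi_j\in C_c^\infty(B_j)$ of size $1$, with values in $[0,1]$, such that

* $\phi_j=1$ on $B(\xi_j,r/4)$ and $\operatorname{supp}\phi_j\subset B(\xi_j,r/2)$;
* $\tilde\phi_j=1$ on $B(\xi_j,r/2)$.

Let $\psi_j=\phi_j\prod_{i<j}(1-\phi_i)$. Then $\sum_j\psi_j=1$ on $\Lambda$. By bounded overlap and Lemma 1(d), $\psi_j$ has size $1$.

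Let $\Delta_j$ be the multiplier operator with symbol $\tilde\phi_j$. The map $u\mapsto(\Delta_ju)_j$ is bounded from $L^2$ to $\ell^2(L^2)$ by bounded overlap. It is also bounded from $L^q$ to $\ell^\infty(L^q)$ for $q=1,\infty$. Interpolation gives, for $2\le q<\infty$,
$$\Big(\sum_j\|\Delta_ju\|_q^q\Big)^{1/q}\lesssim\|u\|_q,\qquad\Big(\sum_j\|\Delta_ju\|_{q'}^q\Big)^{1/q}\lesssim\|u\|_{q'}.\tag{8}$$

**Step 2: the symbol.** Write $\xi=\xi_j+\eta\in B_j$, $X=x-x_j$ and $Y=y-x_j$. Cancelling $e^{(1+\nu)\xi\cdot x_j}$ gives
$$m(\xi;x,y)=\frac{e^{(\xi_j-\sigma)\cdot X+(\nu\xi_j+\sigma)\cdot Y}\;e^{\eta\cdot(X+\nu Y)}}{\int_De^{-(1+\nu)\ell_j(z)}\,e^{(1+\nu)\eta\cdot(z-x_j)}\,dz}.$$
By Lemma 1(a) and the choice of $r$,
$$|\eta\cdot(X+\nu Y)|\le\tfrac\delta2\big(\rho_j(x)+\rho_j(y)\big),\qquad(1+\nu)|\eta\cdot(z-x_j)|\le\tfrac12\rho_j(z).$$

A derivative in $\eta$ along a vector of $\|\cdot\|_j$-norm at most $1$ multiplies the numerator by $O(\rho_j(x)+\rho_j(y))$. It multiplies the integrand in the denominator by $O(\rho_j(z))$.

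Put $w_j=e^{-\delta\ell_j/4}$. By (7), the numerator and its derivatives are $\lesssim w_j(x)w_j(y)$. By Lemma 1(c), the denominator is $\asymp v_j$ and its derivatives are $\lesssim v_j$. So $\psi_j\,m(\cdot\,;x,y)$ has size $v_j^{-1}w_j(x)w_j(y)$.

Put $F_j(y)=\|\Delta_jf(y,\cdot)\|_{L^p(\mathbb G)}$ and $G_j(x)=\|\Delta_jg(x,\cdot)\|_{L^{p'}(\mathbb G)}$. Insert $1=\sum_j\psi_j\tilde\phi_j^{\,2}$ in $\mathcal B$ and use Plancherel's identity and Hölder's inequality on $\mathbb G$. This gives
$$|\mathcal B(f,g)|\lesssim\sum_jv_j^{-1}\Big(\int_Dw_jF_j\Big)\Big(\int_Dw_jG_j\Big).\tag{9}$$

**Step 3: summation.** The right side of (9) is symmetric under $(f,p)\leftrightarrow(g,p')$, and so is admissibility. We may therefore assume $p\ge2$.

Let $a_j=v_j^{-1}\int_Dw_jF_j$. By Hölder's inequality, Lemma 1(c) and the first inequality in (8),
$$\sum_jv_ja_j^p\lesssim\sum_j\int_DF_j^p\lesssim\|f\|_p^p.$$
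By Hölder's inequality and the second inequality in (8), the right side of (9) is at most
$$\int_D\Big(\sum_jG_j^p\Big)^{1/p}\Big(\sum_ja_j^{p'}w_j^{p'}\Big)^{1/p'}\lesssim\|g\|_{p'}\bigg(\int_D\Big(\sum_ja_j^{p'}w_j^{p'}\Big)^{p-1}\bigg)^{1/p}.$$
Since $(D,p)$ is admissible, Proposition 2 applies with $t=p-1$. As $p'(p-1)=p$, the last integral is $\lesssim\sum_jv_ja_j^p\lesssim\|f\|_p^p$. ∎

## 5. Proof of Theorem A

Write $z_j=e^{x_j+i\theta_j}$. Up to an irrelevant constant factor, Lebesgue measure is $e^{2\mathbf 1\cdot x}dx\,d\theta$, where $d\theta$ is normalized Haar measure. So $\|z^\alpha\|_q^q=L(q\alpha+2\mathbf 1)$.

Let $\Lambda=\Gamma\cap\mathbb Z^n$. By (2), the square-integrable monomials are the $z^{k-\mathbf 1}$ with $k\in\Lambda$. They are holomorphic on $\Omega$: if $\Omega$ meets $\{z_i=0\}$, then $-e_i\in R$, so $k_i\ge1$. By Laurent expansion they form an orthogonal basis of $A^2(\Omega)$.

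Throughout this section $s=1-2/p$. Note that $W=\sup_{k\in\Lambda}\|\mathbf 1\|_k$.

### 5.1. Necessity: $I(\Omega)\subset J_\kappa$

Let $p\in I(\Omega)\setminus\{2\}$. By duality assume $p>2$, so $s>0$. Let $A$ be the norm of $P_\Omega$ on $L^p$. Fix $k\in\Lambda$ and put $\alpha=k-\mathbf 1$.

Taking the $\alpha$-th angular Fourier component is a contraction on $L^p$. Its composition with $P_\Omega$ is the orthogonal projection onto $\mathbb Cz^\alpha$. Hence
$$\|z^\alpha\|_p\|z^\alpha\|_{p'}\le A\|z^\alpha\|_2^2.\tag{10}$$
In particular $z^\alpha\in L^p$. Since $p\alpha+2\mathbf 1=p(k-s\mathbf 1)$, (2) gives
$$k-s\mathbf 1\in\Gamma\qquad\text{for all }k\in\Lambda.\tag{11}$$

**Step 1: $W<\infty$.** Let $d\mu=e^{2k\cdot x}dx/L(2k)$ on $D$. Then (10) reads
$$\|e^{s\alpha\cdot x}\|_{L^p(\mu)}\,\|e^{-s\alpha\cdot x}\|_{L^{p'}(\mu)}\le A.$$
Shrink $C_k$ by the factor $\frac14$, once about a maximum point and once about a minimum point of $\alpha\cdot x$ on $\overline{C_k}$. By Lemma 1(c), both resulting sets have $\mu$-measure at least some $c_n>0$. The values of $\alpha\cdot x$ on the first set exceed those on the second by at least $\frac12\|\alpha\|_k$. Hence $c_ne^{s\|\alpha\|_k/2}\le A$. Since $\|\mathbf 1\|_k\le\|\alpha\|_k+\|k\|_k\le\|\alpha\|_k+1$, we get $W<\infty$.

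If $R=\{0\}$, then $\kappa=1$ and we are done. Assume $R\neq\{0\}$.

**Step 2: $R$ is rational polyhedral.** The set $Q=\{q\in-R:\mathbf 1\cdot q=1\}$ is a compact convex base of $-R$. Let $T(\xi)=\min_{q\in Q}\xi\cdot q$. Then $\Gamma=\{T>0\}$, and
$$T(b\xi-a\mathbf 1)=bT(\xi)-a\qquad(b>0,\ a\in\mathbb R).$$
By (11), $T$ takes no value in $(0,s]$ on $\mathbb Z^n$. So for $k\in\mathbb Z^n$, none of the numbers $bT(k)-a$, with integers $b\ge1$ and $a$, lies in $(0,s]$. This forces $T(k)$ to be rational with denominator less than $1/s$. Hence $T(\mathbb Z^n)\subset N^{-1}\mathbb Z$ for some integer $N$.

Let $q$ be an exposed point of $Q$, that is, the unique minimizer on $Q$ of some linear form $\xi$. Choose integer vectors $k_m=m\xi+O(1)$, and fix $i$. Let $q_m$ and $q_m'$ be minimizers for $k_m$ and $k_m+e_i$. Both tend to $q$ as $m\to\infty$, and
$$e_i\cdot q_m'\le T(k_m+e_i)-T(k_m)\le e_i\cdot q_m.$$
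Thus $q\in N^{-1}\mathbb Z^n$. By Straszewicz's theorem, $Q$ is the closed convex hull of its exposed points. So $Q$ is a rational polytope, and $\kappa<\infty$.

**Step 3: $s<1/\kappa$.** Let $u$ be a primitive generator of an extreme ray of $R$ with $|u|_1=\kappa$. Choose $k_0\in\mathbb Z^n$ with $k_0\cdot u=-1$. Choose $k_1\in\mathbb Z^n$ that vanishes on $u$ and is negative on the other extreme rays. For a large integer $m$, the vector $k=k_0+mk_1$ lies in $\Lambda$. Then (11) gives
$$0>(k-s\mathbf 1)\cdot u=-1+s\kappa.$$
Hence $p\in J_\kappa$.

### 5.2. Sufficiency

Let $\kappa<\infty$ and $|s|<1/\kappa$, and let $(D,p)$ be admissible. We show that $p\in I(\Omega)$.

For functions $F,G$ on $\Omega$ put
$$f=e^{(2/p)\mathbf 1\cdot x+i\mathbf 1\cdot\theta}F,\qquad g=e^{(2/p')\mathbf 1\cdot x+i\mathbf 1\cdot\theta}G.$$
These substitutions are isometries onto $L^p(D\times\mathbb T^n)$ and $L^{p'}(D\times\mathbb T^n)$. We have
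$$\langle F,z^{k-\mathbf 1}\rangle=\int_De^{(k+s\mathbf 1)\cdot y}\hat f(y,k)\,dy,\qquad\langle G,z^{k-\mathbf 1}\rangle=\int_De^{(k-s\mathbf 1)\cdot x}\hat g(x,k)\,dx,$$
and $\|z^{k-\mathbf 1}\|_2^2=L(2k)$. Therefore $\langle P_\Omega F,G\rangle=\mathcal B(f,g)$, with $\mathbb G=\mathbb T^n$, $\tau=0$, $\nu=1$ and $\sigma=s\mathbf 1$. By Proposition 5 and density, it remains to verify (7).

If $k\in\Lambda$ and $u$ is a primitive generator of an extreme ray of $R$, then $k\cdot u\le-1$ and $|\mathbf 1\cdot u|\le\kappa$. Hence
$$k+t\mathbf 1\in\Gamma\qquad(k\in\Lambda,\ |t|<1/\kappa).\tag{12}$$

We next extend the bound $W$ from lattice points to the segments $k+t\mathbf 1$, $|t|\le|s|$. Fix an integer $N\ge2W$ with $|s|+1/N<1/\kappa$. Given $|t|\le|s|$, Dirichlet's theorem provides integers $a$ and $1\le b\le N$ with $|t-a/b|\le1/(bN)$.

By (12), $\xi=k+(a/b)\mathbf 1$ lies in $\Gamma$, so $b\xi\in\Lambda$. Lemma 1(b) gives
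$$\|\mathbf 1\|_\xi\le b\|\mathbf 1\|_{b\xi}\le bW.$$
Thus $\|k+t\mathbf 1-\xi\|_\xi\le W/N\le\frac12$. By Lemma 1(d),
$$\|\mathbf 1\|_{k+t\mathbf 1}\le3NW\qquad(k\in\Lambda,\ |t|\le|s|).$$

Fix an integer $M\ge6NW$ and let $\zeta=k\pm s\mathbf 1$. Divide the segment from $k$ to $\zeta$ into $M$ equal steps. Lemma 1(d) applies to each step, so $2^{-M}\rho_k\le\rho_\zeta\le2^M\rho_k$ on $\overline D$. Consequently
$$\zeta\cdot(x-x_k)=\rho_\zeta(x_k)-\rho_\zeta(x)\le2^M-2^{-M}\ell_k(x).$$
This is (7) with $\delta=2^{-M}$.

So $p\in I(\Omega)$ whenever $p\in J_\kappa$ and $(D,p)$ is admissible; for $\kappa=\infty$ this is trivial. Finally, $J_\kappa\subset[3/2,3]$ when $\kappa\ge3$, and $D$ is a polyhedron when $n=1$. Theorem A follows. ∎

The necessity proof used only (10). So whenever $(D,p)$ is admissible, $P_\Omega$ is bounded on $L^p$ if and only if it passes the monomial test (10).

## 6. Proofs of the remaining results

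### Proof of Corollary C

**Part 1.** Take a smooth convex function $\beta$ with $\beta=0$ on $(-\infty,0]$ and $\beta'=1$ on $[1,\infty)$. Put $N_j=2^{j^3}$, $m_j=2/N_j$, and
$$\chi(t)=\sum_{i\ge1}(m_i-m_{i+1})\,\beta(t+i^2).$$
Then $\chi$ is smooth and convex, $\chi'>0$, and $\chi(t)\to\infty$ as $t\to\infty$. For $t\le-(j-1)^2$ only the terms with $i\ge j$ contribute, so
$$|\chi^{(l)}(t)|\le C_l\,j^2m_j\qquad(l\ge0).\tag{13}$$
Thus $\chi$ and all its derivatives are $O(e^{At})$ as $t\to-\infty$, for every $A$. So $\chi(\log|z_2|)$ extends by $0$ to a smooth subharmonic function on $\mathbb C$.

The domain
$$\Omega=\{|z_1|^2+\chi(\log|z_2|)<1\}$$
is bounded, complete Reinhardt and pseudoconvex. Its boundary is smooth, because the gradient of the defining function vanishes only at the origin. Its logarithmic image is $\{\chi(x_2)<1,\ x_1<b(x_2)\}$, where $b=\frac12\log(1-\chi)\le-\chi/2$.

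On the interval $E_j=[1-j^2,-(j-1)^2]$, of length $2j-2$, we have $\chi'=m_j$. Let $k=(N_j,1)\in\Lambda$. On $D$,
$$k\cdot x\le\Psi(x_2),\qquad\text{where }\Psi(t)=t-N_j\chi(t)/2.$$
The function $\Psi$ is concave and constant on $E_j$, so it attains its maximum there. For large $j$ and $t\in E_j$, (13) therefore gives
$$\ell_k(b(t),t)\le N_j\big(-\chi(t)/2-b(t)\big)\le N_j\chi(t)^2\le Cj^4/N_j<1.$$
So all the points $(b(t),t)$ with $t\in E_j$ lie in $\overline{C_k}$. Since $\sup_{E_j}|b|\to0$, we get $\|\mathbf 1\|_k\ge2j-3$ for large $j$. Hence $W=\infty$, and $I(\Omega)=\{2\}$ by Theorem A.

**Part 2.** For a complete domain $R=(-\infty,0]^n$, so $\kappa\in\{1,\infty\}$.

**Part 3.** A convex Reinhardt domain is complete, so every $k\in\Lambda$ has all $k_i\ge1$. Let $x,y\in C_k$. By convexity of $\Omega$, the point with coordinates
$$\log\frac{e^{x_i}+e^{y_i}}2=\frac{x_i+y_i}2+\log\cosh\frac{x_i-y_i}2$$
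lies in $D$. Since $\ell_k\ge0$ there, $\sum_ik_i\log\cosh\frac{x_i-y_i}2<1$. Hence $|x_i-y_i|<4$ for each $i$. So $W\le4n$ and $\kappa=1$.

**Part 4.** By Theorem A, we only need $W<\infty$ when $R$ is rational. Write $\overline D=\Pi+R$ with a compact polytope $\Pi\subset\overline D$. Let $M$ bound the $\ell^1$-norms of a finite set of integer generators of $R$. Then $-k\cdot u\ge|u|_1/M$ for all $k\in\Lambda$ and $u\in R$.

If $y+u\in C_k$ with $y\in\Pi$ and $u\in R$, then $-k\cdot u\le\ell_k(y+u)<1$, so $|u|_1<M$. Thus all the caps $C_k$ lie in one bounded set. ∎

### Proof of Theorem B

We use the following result of Békollé and Bonami [BB]: if $V\subset\mathbb R^n$, $n\ge3$, is the Lorentz cone, then
$$I(T_V)\subset\Big(\frac{3n-2}{2n},\frac{3n-2}{n-2}\Big).$$
By a linear change of variables, the same holds for the circular cone $V=\{y:\mathbf 1\cdot y>|y|/2\}$. This cone satisfies $V+[0,\infty)^n\subset V$. Hence
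$$\Omega_n=\{z:\ \mathbf 1-(|z_1|,\dots,|z_n|)\in V\}$$
is a convex Reinhardt domain. It is bounded, since $\sum|z_i|<n$ on it. By the proof of Corollary C(3), $\kappa(\Omega_n)=1$.

The dilates
$$U_\lambda=\lambda(\mathbf 1-\Omega_n)=\{w:(\lambda-|\lambda-w_i|)_{i}\in V\}$$
increase to $T_V$ as $\lambda\to\infty$, because $\lambda-|\lambda-w_i|$ increases to $\operatorname{Re}w_i$. By Ramadanov's theorem, their Bergman kernels converge locally uniformly to that of $T_V$. So $P_{U_\lambda}f\to P_{T_V}f$ pointwise for $f\in C_c(T_V)$. The $L^p$ norm of $P_{U_\lambda}$ does not depend on $\lambda$, so Fatou's lemma gives $I(\Omega_n)\subset I(T_V)$.

For the last assertion, take the product of $\Omega_7$ with the Hartogs triangle. By Fubini's theorem, its range is $I(\Omega_7)\cap J_2$. This contains $[3/2,3]$, so $\kappa<\infty$ by Theorem A, and the recession cone then gives $\kappa=2$. But the range omits $19/5\in J_2$. ∎

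### Proof of Theorem D

**Part 1.** By the Paley–Wiener theorem for tubes, $A^2(T_D)$ consists of the $f\in L^2(D\times\mathbb R^n)$ such that $\hat f(x,\xi)$ is a multiple of $e^{\xi\cdot x}$ for almost every $\xi$. By (2), it follows that $\langle P_{T_D}f,g\rangle=\mathcal B(f,g)$ with $\mathbb G=\mathbb R^n$, $\nu=1$ and $\sigma=\tau=0$. Condition (7) holds with $\delta=1$, so Proposition 5 applies.

**Part 2.** The monomial basis projection is
$$\mathbf P_pF=\sum_{z^\alpha\in A^p(\Omega)}\frac{\langle F,\,z^\alpha|z^\alpha|^{p-2}\rangle}{\|z^\alpha\|_p^p}\,z^\alpha,$$
summed by square partial sums. Let $\tilde{\mathbf P}_p$ be the same sum over all $z^\alpha\in L^p(\Omega)$.

Put $f=e^{(2/p)\mathbf 1\cdot x}F$, $g=e^{(2/p')\mathbf 1\cdot x}G$ and $\xi=\alpha+\frac2p\mathbf 1$. Then $\|z^\alpha\|_p^p=L(p\xi)$. On test functions, $\langle\tilde{\mathbf P}_pF,G\rangle=\mathcal B(f,g)$ with $\mathbb G=\mathbb T^n$, $\tau=\frac2p\mathbf 1$, $\nu=p-1$ and $\sigma=0$. Condition (7) holds with $\delta=\min(1,p-1)$, so $\tilde{\mathbf P}_p$ extends boundedly to $L^p$.

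The operator $\mathbf P_p$ is $\tilde{\mathbf P}_p$ followed by the Riesz projections onto $\alpha_i\ge0$, for those $i$ such that $\Omega$ meets $\{z_i=0\}$. So it is bounded as well. By M. Riesz's theorem, square partial sums of angular Fourier series converge in $L^p(\Omega)$. Hence the defining series converges for every $F\in L^p$, its sum lies in $A^p(\Omega)$, and $\mathbf P_p$ is the identity on $A^p(\Omega)$. ∎
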